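# The semi-Riemannian Morse index theorem for arbitrary distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piccione and Tausk expressed the Maslov index of a semi-Riemannian geodesic as the index of the index form on one space of vector fields minus its coindex on another. Both spaces are built from a smooth, maximal, negative definite distribution along the geodesic. We prove such a formula with no hypothesis on the distribution: it may be null, change causal character, be discontinuous, or have variable rank. Boundary conditions are arbitrary and focal endpoints are allowed. Irregularity of the distribution contributes one explicit new term. We also give criteria for the two indices to be finite. As applications, the Maslov index is realized as an ordinary Morse index in the presence of a causal Killing field, and under a curvature condition on degenerate planes.

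## 1. Introduction

### 1.1. Setting

Let $\gamma:[0,1]\to M$ be a nonconstant geodesic in a semi-Riemannian manifold of dimension $n$ and index $k$. Our curvature convention is $\mathcal R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. Parallel transport identifies fields along $\gamma$ with curves in $V=T_{\gamma(0)}M$, and the metric with a constant form $g$. The Jacobi equation becomes $v''=Rv$, where $Rv=\mathcal R(\dot\gamma,v)\dot\gamma$. Theorem A below holds for any continuous curve $R$ of $g$-symmetric endomorphisms.

Put $X=V\oplus V$ and $\partial v=(v(0),v(1))$. A *boundary condition* is a subspace $B\subset X$ together with a symmetric form $\beta$ on $B$. The index form is
$$
I(v,w)=\int_0^1\big[g(v',w')+g(Rv,w)\big]dt+\beta(\partial v,\partial w)
$$
on $H=\{v\in H^1([0,1],V):\partial v\in B\}$. This covers endpoints constrained to any submanifold of $M\times M$, and in particular closed geodesics. An initial submanifold with tangent space $P$ and a fixed final point correspond to $B=P\oplus0$, with $-\beta$ the second fundamental form.

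In this paper a *distribution* is **any** family $D=(D_t)$ of linear subspaces of $V$. Define
$$
S=\{v\in H^1_0: v(t)\in D_t\text{ for }0<t<1\},\qquad K=\{v\in H: I(v,S)=0\}.
$$
Both spaces are closed. If $D$ has a smooth frame $(Y_i)$, then $K$ is defined by the weak equations
$$
g(v',Y_i)'=g(v',Y_i')+g(Rv,Y_i).
$$
So $K$ is the space of fields that are "Jacobi in the directions of $D$" in [PT]. We write $n_-(K)$ for the index of $I|_K$ and $n_+(S)$ for the coindex of $I|_S$.

### 1.2. Previous results

Piccione and Tausk [PT, Theorem 5.2] proved
$$
n_-(K)-n_+(S)=i_{\rm Maslov}(\gamma)+n_-(g|_P) \tag{1}
$$
under three hypotheses:

1. $B=P\oplus 0$ and $g|_P$ is nondegenerate.
2. $\gamma(1)$ is not a focal point.
3. $D$ is smooth, has rank $k$, and is negative definite.

They also treated a second end manifold.

Later work relaxed the first two hypotheses. Giambò, Piccione and Portaluri [GPP] allowed conjugate endpoints when $B=0$. For a timelike Killing field one has $n_+(S)=0$, and index theorems were proved for nonclosed geodesics in [GMPT, JMP] and for closed ones in [BMP]. A different line of work identifies the Maslov index with a spectral flow [PPT, MPP, BP]. Zhu [Zh] did this for arbitrary $B$ and without nondegeneracy assumptions.

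The third hypothesis was relaxed in [PT2] to smooth *nondegenerate* distributions containing a maximal negative one. There, $n_-(K)$ is expressed through a difference of two Maslov indices.

To our knowledge, every previous version of (1) requires $D$ to be smooth and $g|_D$ to be nondegenerate. These assumptions make $I|_S$ a Fredholm form. Without them, $I|_S$ can vanish identically and $K\cap S$ can be infinite dimensional.

### 1.3. The main theorem

We first fix conventions for the Maslov index. Give $X\oplus X^*$ the symplectic form $\omega((x,\alpha),(y,\zeta))=\zeta(x)-\alpha(y)$, and do the same for $V\oplus V^*$.

Let $L,L'$ be complementary Lagrangians. A Lagrangian $\Lambda$ transverse to $L'$ is the graph of a map $T:L\to L'$. Set $\phi_{L,L'}(\Lambda)=\omega(T\cdot,\cdot)$, a symmetric form on $L$.

The Maslov index $\mu_L$ of a path $\Lambda(t)$ with arbitrary endpoints is additive under concatenation. On a piece transverse to $L'$, it equals the increment of $n_+(\phi_{L,L'}(\Lambda(t)))$. Equivalently, it is the correspondingly oriented index of [RS] plus $\frac12\dim(\Lambda(0)\cap L)-\frac12\dim(\Lambda(1)\cap L)$. For transverse endpoints it agrees with the index in [PT].

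Consider the Lagrangians
$$
L=\{(x,\alpha):x\in B,\ \alpha|_B+\beta(x,\cdot)=0\},
$$
$$
\Lambda(t)=\big\{\big((J(0),J(t)),\,(-gJ'(0),gJ'(t))\big):J''=RJ\big\}.
$$
Let $\Delta\subset X$ be the diagonal, and define
$$
m=\mu_L(\Lambda)+k-\operatorname{codim}_X(B+\Delta)+n_-(\beta|_{B\cap\Delta}). \tag{2}
$$
This normalized Maslov index does not depend on $D$. Finally, put
$$
E_t=\{v(t):v\in S\}\subset D_t,\qquad 
\delta=\sum_{0<t<1}(k-\dim E_t),\qquad 
\nu=\dim(S\cap\ker I).
$$
The *defect* $\delta\in\mathbb Z\cup\{\pm\infty\}$ is defined whenever the sum has finitely many positive terms or finitely many negative terms. The number $\nu$ is at most $n$.

**Theorem A.** *Let the geodesic, the boundary condition and the distribution be arbitrary.*

**(a)** *Unless $n_-(K)$ and $n_+(S)$ are both infinite, $\delta$ is defined and*
$$
n_-(K)-n_+(S)=m+\nu+\delta\qquad\text{in }\mathbb Z\cup\{\pm\infty\}.
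$$

**(b)** *If $\dim D_t\le k$ for all $t$, then, with no finiteness assumption,*
$$
n_-(K)=m+\nu+\delta+n_+(S)\qquad\text{in }\mathbb Z\cup\{+\infty\}.
$$

**(c)** *If $n_+(S)<\infty$, then $g\le0$ on every $E_t$.*

**(d)** *Let $B=P\oplus0$, with $P$ possibly degenerate. Let $\ell(t)$ be the space of pairs $(J(t),gJ'(t))$, where $J$ is a Jacobi field with $J(0)\in P$ and $gJ'(0)|_P=\beta(J(0),\cdot)$. Put $L_0=0\oplus V^*$. Then*
$$
m=\mu_{L_0}(\ell)+k-\operatorname{codim}_V P .
$$
*If $P$ is nondegenerate and $\gamma(1)$ is not focal, then $m=i_{\rm Maslov}(\gamma)+n_-(g|_P)$ and $\nu=0$.*

Thus the formula in (a) holds whenever its left side makes sense. If $D$ is smooth of rank $k$, then $\delta=0$, whatever the causal character of $D$. In particular, Theorem A contains (1).

The new content is the removal of all hypotheses on $D$, together with the term $\delta$. The identification of $m$ with a relative Morse index (§4) is known in substance from the spectral flow theorems above. We prove it directly in order to fix all endpoint terms.

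### 1.4. Finiteness and applications

For smooth $D$ of rank $k$, part (b) shows that $n_-(K)$ is finite exactly when $n_+(S)$ is. Part (c) shows that this forces $g|_D\le0$. The next theorem says when such distributions give finite indices.

**Theorem B.** *Let $R$ and $D$ be smooth on $[0,1]$, with $g\le 0$ on $D$.*

**(a)** *Suppose that $N=D\cap D^\perp$ has constant rank. Consider the condition*
$$
g(Z',\tilde Z)=0\quad\text{for all smooth sections }Z,\tilde Z\text{ of }N. \tag{G}
$$
*Let $\rho$ be the $g$-orthogonal projection onto a smooth complement of $N$ in $D$. Under (G), the expression*
$$
Q_t(Z)=g(Z',Z')+g(RZ,Z)-4g(\rho Z',\rho Z')
$$
*defines a quadratic form on $N_t$.*

- *If $n_+(S)<\infty$, then (G) holds and $Q_t\le0$ for all $t$.*
- *If (G) holds and $Q_t$ is negative definite for all $t\in[0,1]$, then $n_+(S)<\infty$.*
- *If $N=D$, then $n_+(S)=0$ when (G) holds and $Q\le0$, and $n_+(S)=\infty$ otherwise.*

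**(b)** *Suppose that $D$ is spanned by a smooth nowhere zero field $Y$. Put $p=-g(Y,Y)$ and $q=g(RY-Y'',Y)$, and assume that all zeros of $p$ have finite order. Then $n_+(S)<\infty$ if and only if, at each zero $t_0\in[0,1]$ of $p$, of order $r$,*
$$
\limsup_{t\to t_0}\,(t-t_0)^2\,\frac{q(t)}{p(t)}\le\frac{(r-1)^2}{4}.
$$

This settles finiteness for all real-analytic line fields in Lorentzian signature. In higher rank it leaves open the borderline case where $Q$ is semidefinite and $N\neq D$, and the case where $N$ changes rank. Theorem A holds in those cases too.

**Corollary C.**

**(a)** *Let $k=1$, and let $Y$ be a nowhere zero Jacobi field with $g(Y,Y)\le0$, for instance the restriction of a causal Killing field. For every boundary condition, $m$ equals the index of $I$ on*
$$
\{v\in H:\ g(v',Y)-g(v,Y')\text{ is constant}\}.
$$

**(b)** *Let $n>2k$, and suppose that $g(\mathcal R(x,y)y,x)\ge0$ whenever $x,y$ span a degenerate plane. Then every geodesic has a parallel distribution of rank $k$ with $n_-(K)=m+\nu$. In particular, for fixed nonconjugate endpoints, $i_{\rm Maslov}(\gamma)=n_-(K)\ge0$.*

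Part (a) extends the index theorems of [GMPT, BMP] from timelike to causal fields. With $Y=\dot\gamma$ it also covers lightlike geodesics, the setting of [BE].

The curvature hypothesis in (b) follows from any lower curvature bound in the sense of [AH], that is, from $g(\mathcal R(x,y)y,x)\ge c\,(g(x,x)g(y,y)-g(x,y)^2)$ for some $c$. It also holds in spacetimes of dimension $n\ge3$ with zero Weyl tensor that satisfy the null energy condition. Indeed, for null $y\perp x$ one then has $g(\mathcal R(x,y)y,x)=g(x,x)\operatorname{Ric}(y,y)/(n-2)$. This includes all three-dimensional and all Robertson–Walker spacetimes satisfying that condition.

In §7 we show that a null distribution can give arbitrarily smaller indices than every negative definite one. We also show that $m$ in Corollary C(a) cannot be replaced by the number of conjugate points, which disproves a conjecture stated in [JMP].

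## 2. An abstract index formula

Recall that an operator is *semi-Fredholm* if its range is closed and its kernel or cokernel is finite dimensional. Its index is $\dim\ker-\dim\operatorname{coker}\in\mathbb Z\cup\{\pm\infty\}$. Compact perturbations preserve this class and the index. Composition with a Fredholm operator preserves the class and adds the indices. We also use that, for closed subspaces $F,G$ of a Hilbert space, $F+G$ is closed if and only if $F^\perp+G^\perp$ is closed. See [Ka, Chapter IV, §§4–5].

In this section $H$ is any real Hilbert space and $\pi$ is the orthogonal projection onto a closed subspace $H_-$. Let $I=\langle A\cdot,\cdot\rangle$, where $A$ is self-adjoint and $A-(1-2\pi)$ is compact.

Let $H=U_-\oplus U_0\oplus U_+$ be the spectral splitting of $A$, with projections $p_\pm$ onto $U_\pm$. The space $U_0=\ker I$ is finite dimensional. For a suitable continuous function $f$ we have $p_-=f(A)$ and $\pi=f(1-2\pi)$, so $p_--\pi$ is compact. Hence $\pi:U_-\to H_-$ is Fredholm. Its index $\iota(I)$ is the *relative Morse index*.

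If $A$ is invertible, then $p_-$ depends continuously on $A$. So $\iota$ is locally constant at nondegenerate forms.

**Lemma 1.** *Let $S\subset H$ be a closed subspace and $K$ its $I$-orthogonal space. If $n_+(S)$ or $n_-(K)$ is finite, then $\pi|_S:S\to H_-$ is semi-Fredholm and*
$$
\operatorname{ind}(\pi|_S)=\iota(I)+\dim(S\cap\ker I)+n_+(S)-n_-(K).
$$

For $S$ commensurable with $U_-$, formulas of this kind appear in [PPT, GPP]. We use instead the classical description of semidefinite subspaces of a Krein space as graphs of contractions [Bo].

*Proof.* The operator $\pi-\pi p_-$ is compact. It therefore suffices to show that $p_-|_S:S\to U_-$ is semi-Fredholm of index $\dim(S\cap U_0)+n_+(S)-n_-(K)$.

Projection along $U_0$ maps $S$ onto a closed subspace of $U_-\oplus U_+$, with kernel $S\cap U_0$. It changes neither $n_+(S)$ nor $n_-(K)$. We may thus assume $U_0=0$. After passing to an equivalent inner product,
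$$
I(x,x)=\|x_+\|^2-\|x_-\|^2,\qquad x_\pm=p_\pm x.
$$
Then $K^\perp=(p_+-p_-)S$, and $S$ is the $I$-orthogonal space of $K$.

*Case 1: $n_+(S)<\infty$.* Write $S=F\oplus S_1$ as an $I$-orthogonal sum, where $F$ is positive definite of dimension $n_+(S)$ and $S_1$ is closed and nonpositive. On $S_1$ we have $\|x_+\|\le\|x_-\|$. Hence $p_-$ maps $S_1$ isomorphically onto a closed subspace $G\subset U_-$. Let $c\le\infty$ be its codimension. Then $p_-|_S$ is semi-Fredholm of index $n_+(S)-c$.

The $I$-orthogonal space of $S_1$ is $F\oplus K$, which has index $n_-(K)$. It contains the negative definite space $U_-\ominus G$, so $n_-(K)\ge c$.

Conversely, let $x\in F\oplus K$ with $x_-\in G$. Choose $y\in S_1$ with $y_-=x_-$. From $I(x,y)=0$ we get
$$
\|x_-\|^2=\langle x_+,y_+\rangle\le\|x_+\|\,\|x_-\|,
$$
so $I(x,x)\ge0$. These $x$ form a subspace of codimension at most $c$ in $F\oplus K$. Therefore $n_-(K)=c$.

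*Case 2: $n_-(K)<\infty$.* Apply Case 1 to $-I$ and $K$. It shows that $p_+|_K:K\to U_+$ is semi-Fredholm of index $n_-(K)-n_+(S)$. In particular $K+U_-$ is closed. Hence $K^\perp+U_+=p_-S\oplus U_+$ is closed, and so is $p_-S$. Finally,
$$
\ker(p_-|_S)=S\cap U_+=U_+\ominus p_+K,\qquad
U_-\ominus p_-S=K\cap U_-=\ker(p_+|_K).
$$
Thus $\operatorname{ind}(p_-|_S)=-\operatorname{ind}(p_+|_K)$. ∎

## 3. The contribution of the distribution

We return to the setting of §1. Fix a $g$-orthogonal splitting $V=V^+\oplus V^-$ into a positive and a negative definite subspace. Let $(\cdot,\cdot)$ be the Euclidean product $g|_{V^+}\oplus(-g|_{V^-})$.

The space $H$ is the direct sum of $H^1_0$ and a finite dimensional space of affine functions. Choose an inner product that makes this sum orthogonal and equals $\int(v',w')$ on $H_0^1$. Put $H_-=H^1_0([0,1],V^-)$.

Since $H^1\hookrightarrow C^0$ is compact, $I$ satisfies the assumptions of §2. On $H_0^1$, the projection $\pi$ is the *pointwise* projection $V\to V^-$, which we also denote by $\pi$. Note that $S$ is invariant under multiplication by scalar $H^1$ functions.

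**Lemma 2.** *If $n_+(S)<\infty$, then $g\le0$ on every $E_t$.*

*Proof.* Otherwise some $v\in S$ satisfies $g(v,v)\ge c>0$ on an interval. Let $f\in H_0^1$ be supported in a subinterval of length $\varepsilon$. Then $\|f\|_\infty\le\sqrt\varepsilon\,\|f'\|_2$, and so
$$
\begin{aligned}
I(fv,fv)&=\int f'^2g(v,v)+2ff'g(v,v')+f^2\big(g(v',v')+g(Rv,v)\big)\\
&\ge(c-C\sqrt\varepsilon)\,\|f'\|_2^2,
\end{aligned}
$$
with $C$ independent of $f$ and $\varepsilon$. For small $\varepsilon$ this gives $n_+(S)=\infty$. ∎

The next lemma is an elementary analogue of Whitney's theorem that closed modules of smooth functions are determined pointwise.

**Lemma 3.** *If $\pi S$ is closed, then its codimension in $H_-$ is $\sum_{0<t<1}(k-\dim\pi E_t)$.*

*Proof.* Let $F=\{t\in(0,1):\pi E_t\ne V^-\}$. For each finite $F'\subset F$, evaluation gives a surjection
$$
H_-\to\bigoplus_{t\in F'}V^-/\pi E_t
$$
that vanishes on $\pi S$. This proves the lemma when $F$ is infinite.

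Suppose that $F$ is finite, and let $u$ lie in the kernel of this map for $F'=F$. We must show that $u\in\pi S$. Subtracting finitely many elements $\pi(\chi v)$, with $v\in S$ and $\chi$ a bump function, we may assume that $u$ vanishes on $F$.

Then $u$ is an $H^1$ limit of functions with compact support in $(0,1)\setminus F$. Since $\pi S$ is closed, a partition of unity reduces us to $u$ supported in a small neighbourhood of some $t_0\in(0,1)\setminus F$. There are $v_1,\dots,v_k\in S$ such that the vectors $\pi v_i(t)$ form a basis of $V^-$ for $t$ near $t_0$. Hence $u=\sum f_i\pi v_i$ with $f_i\in H^1$, and $u\in\pi S$. ∎

**Proof of Theorem A(a)–(c), with $\iota(I)$ in place of $m$.** Part (c) is Lemma 2.

Suppose first that $n_+(S)<\infty$. By Lemma 2, $\pi$ is injective on each $E_t$. Hence $\dim E_t\le k$ and $\pi|_S$ is injective. Its range is closed by Lemma 1, so Lemma 3 gives $\operatorname{ind}(\pi|_S)=-\delta$. Lemma 1 now reads
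$$
n_-(K)-n_+(S)=\iota(I)+\nu+\delta.
$$

Suppose next that $n_+(S)=\infty$ and $n_-(K)<\infty$. By Lemma 1, $\pi|_S$ has infinite dimensional kernel and closed range of finite codimension. By Lemma 3, $\pi E_t=V^-$ outside a finite set. A nonzero element of $\ker(\pi|_S)$ shows that $E_t\cap V^+\ne0$ on some interval. Thus $\dim E_t\ge k$ outside a finite set, and $\dim E_t>k$ for infinitely many $t$. So $\delta=-\infty$, which proves (a).

If $\dim D_t\le k$ for all $t$, then $\delta\ge0$ and the second case cannot occur. Either the first case applies or both sides of (b) are $+\infty$. ∎

## 4. The relative index equals $m$

We begin with a lemma from linear algebra.

**Lemma 4.** *Let $a$ be a symmetric form of finite index on a vector space $Z$. Let $d:Z\to X$ be linear, and let $\sigma$ be a nondegenerate symmetric form on $B$. Suppose that $z_\xi\in Z$ and $y_\xi\in B$ depend linearly on $\xi\in X^*$ and satisfy*
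$$
a(z_\xi,\cdot)=\xi\circ d,\qquad \sigma(y_\xi,\cdot)=-\xi|_B.
$$
*Put $C(\xi)=\xi(dz_\xi-y_\xi)$. Then*
$$
n_-\big((a+d^*\sigma)|_{d^{-1}B}\big)+\dim(dZ+B)=n_-(a)+n_-(\sigma)+n_+(C).
$$

*Proof.* Writing $a(z)$ for $a(z,z)$, consider on $Z\oplus B\oplus X^*$ the quadratic form
$$
\Psi=a(z)+\sigma(y)-2\xi(dz-y)=a(z-z_\xi)+\sigma(y-y_\xi)-C(\xi).
$$
By the second expression, $n_-(\Psi)$ is the right side of the claim.

For the left side, let $e(z,y)=dz-y$ and write $Z\oplus B=\ker e\oplus U$. Then $\dim U=\dim(dZ+B)$. The map $\xi\mapsto\xi\circ e|_U$ is onto $U^*$. So all terms of $a\oplus\sigma$ involving the component $u\in U$ can be absorbed by a linear shift of $\xi$. After this shift, $\Psi$ is the orthogonal sum of $(a\oplus\sigma)|_{\ker e}$ and $-2\xi(eu)$. The first summand is isomorphic to $(a+d^*\sigma)|_{d^{-1}B}$, and the second has index $\dim U$. ∎

**Proposition 5.** $\iota(I)=m$.

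*Proof.* For $0<t\le1$, let $I_t$ be the index form on $[0,t]$ with boundary condition $(B,\beta)$. As in [PT], we use an auxiliary form with a free boundary. For a symmetric form $\Theta$ on $X$, let $I_t^\Theta$ be the index form with boundary condition $(X,\Theta)$.

Call $\Theta$ *admissible at $t\in[0,1]$* if $L^\Theta=\{(x,-\Theta x)\}$ is transverse to both $L$ and $\Lambda(t)$. Such $\Theta$ exist, because the Lagrangians transverse to $L$, $\Lambda(t)$ and $0\oplus X^*$ form a dense set. Admissibility is an open condition in $t$. It implies that $\sigma=\beta-\Theta|_B$ is nondegenerate and, for $t>0$, that $I_t^\Theta$ is nondegenerate.

*Step 1: a formula in a chart.* Let $\Theta$ be admissible at $t$. The map $(x,\alpha)\mapsto\xi=\alpha+\Theta x$ has kernel $L^\Theta$, so it identifies both $L$ and $\Lambda(t)$ with $X^*$. Let $y_\xi$ and $x_\xi$ be the $X$-components of the preimages of $\xi$ in $L$ and $\Lambda(t)$, respectively. Then $\sigma(y_\xi,\cdot)=-\xi|_B$. With $h=x_\xi-y_\xi$, the form $\phi_{L,L^\Theta}(\Lambda(t))$ becomes
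$$
C_t(\xi)=\omega\big((h,-\Theta h),(y_\xi,\xi-\Theta y_\xi)\big)=\xi(x_\xi-y_\xi).
$$

Let $t>0$, and let $J_\xi$ be the Jacobi field corresponding to $\xi$. Then $\partial J_\xi=x_\xi$, and integration by parts gives $I_t^\Theta(J_\xi,w)=\xi(\partial w)$.

Choose a closed subspace $S_*\subset H^1_0([0,t],V^-)$, of finite codimension $c$, on which $I_t$ is uniformly negative definite. Let $Z$ be its $I_t^\Theta$-orthogonal space in $H^1$. Then $H^1=S_*\oplus Z$, so $\partial Z=X$. Also $J_\xi\in Z$. Lemma 1 gives
$$
n_-(I_t^\Theta|_Z)=\iota(I_t^\Theta)+c,\qquad 
n_-(I_t|_{Z\cap\partial^{-1}B})=\iota(I_t)+c.
$$
These formulas also show that $\iota$ depends only on the form and on $H_-$, and not on the inner product. Lemma 4, with $a=I_t^\Theta|_Z$ and $d=\partial$, yields
$$
\iota(I_t)+2n=\iota(I_t^\Theta)+n_-(\sigma)+n_+(C_t). \tag{3}
$$

After rescaling $[0,t]$ to $[0,1]$, the forms $tI_t^\Theta$ are a continuous family of the type considered in §2. So $\iota(I_t^\Theta)$ is locally constant where $\Theta$ is admissible. By (3), the function $\iota(I_t)-\mu_L(\Lambda|_{[0,t]})$ is locally constant, hence constant, on $(0,1]$.

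*Step 2: small $t$.* Let $\Theta$ be admissible at $0$. We have $\Lambda(0)=\Delta\oplus\Delta^\circ$, where $\Delta^\circ$ is the annihilator of $\Delta$. Hence $\Theta|_\Delta$ is nondegenerate, and at $t=0$ we have $\Theta(x_\xi,\cdot)|_\Delta=\xi|_\Delta$. Lemma 4, with $Z=\Delta$ and $a=\Theta|_\Delta$, gives
$$
n_-(\beta|_{B\cap\Delta})+\dim(B+\Delta)=n_-(\Theta|_\Delta)+n_-(\sigma)+n_+(C_0). \tag{4}
$$

Write $v(s)=x+\sqrt t\,w(s/t)$, where $x\in V$, $w\in H^1([0,1],V)$ and $w(0)=0$. This substitution respects the spaces $H_-$. As $t\to0$, the form $I_t^\Theta$ converges in norm to the nondegenerate form
$$
\int_0^1g(w',w')+\Theta((x,x),(x,x)).
$$
For this limit form, $H_-$ is negative definite. Its orthogonal space consists of the pairs $(x,w)$ for which the $V^-$-component of $w$ is linear, and has index $k+n_-(\Theta|_\Delta)$. By Lemma 1 and local constancy,
$$
\iota(I_t^\Theta)=k+n_-(\Theta|_\Delta)\quad\text{for small }t.
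$$
Subtracting (4) from (3), we obtain for small $t$
$$
\iota(I_t)=\mu_L(\Lambda|_{[0,t]})+k-\operatorname{codim}_X(B+\Delta)+n_-(\beta|_{B\cap\Delta}).
$$
By Step 1 this also holds at $t=1$. ∎

This completes the proof of Theorem A(a)–(c).

**Proof of Theorem A(d).** Split $X\oplus X^*$ into two copies of $V\oplus V^*$, one for each endpoint. Then $L=L_a\oplus L_0$ for a Lagrangian $L_a$. The space $\Lambda(t)$ is the graph of an antisymplectic isomorphism $\Phi_t$, and $\ell(t)=\Phi_tL_a$.

Given $t_0$, choose a Lagrangian $L_1$ transverse to $L_0$ and $\ell(t_0)$. Then choose a Lagrangian $L_a'$ transverse to $L_a$ and $\Phi_{t_0}^{-1}L_1$. For $t$ near $t_0$, the space $\Lambda(t)$ is transverse to $L'=L_a'\oplus L_1$. Write its elements as $(l_a+l_a',\,l_0+l_1)$. Transferred to $\Lambda(t)$, the form $\phi_{L,L'}(\Lambda(t))$ is
$$
\omega(l_a',\tilde l_a)+\omega(l_1,\tilde l_0).
$$

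The $n$-dimensional subspaces $\{l_0=0\}$ and $\{l_a'=0\}$ are orthogonal for this form. On the first, the form is $\phi_{L_a,L_a'}(\Phi_t^{-1}L_1)$. This is nondegenerate, so its coindex is locally constant and the two subspaces are complementary. On the second, the form is $\phi_{L_0,L_1}(\ell(t))$. Therefore $\mu_L(\Lambda)=\mu_{L_0}(\ell)$. Since $B\cap\Delta=0$, the first assertion follows from (2).

Now let $P$ be nondegenerate. In a chart around $\ell(0)$, the kernel of $\phi_{L_0,L_1}(\ell(0))$ is $\{(0,gz):z\in P^\perp\}$. The $t$-derivative of the form on this kernel is $\omega((z,0),(0,gz))=g(z,z)$, which is nondegenerate. Hence $\mu_{L_0}(\ell|_{[0,\varepsilon]})=n_+(g|_{P^\perp})$ for small $\varepsilon$.

If $\gamma(1)$ is not focal, then $\ker I=0$, and by definition $i_{\rm Maslov}(\gamma)=\mu_{L_0}(\ell|_{[\varepsilon,1]})$. Thus
$$
m=i_{\rm Maslov}(\gamma)+k-n_-(g|_{P^\perp})=i_{\rm Maslov}(\gamma)+n_-(g|_P).\qquad∎
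$$

## 5. Nondegenerate distributions of larger rank

For smooth $D$ of rank greater than $k$, we have $n_+(S)=\infty$, so Theorem A does not determine $n_-(K)$. In the nondegenerate case Lemma 1 does. This extends the theorem of [PT2] to all boundary conditions and all endpoints.

Suppose that $D$ is smooth and $g|_D$ is nondegenerate of index $k$. Choose an orthonormal frame $(Y_i)$ that is parallel for the induced connection, so that $Y_i'\perp D$. In this frame, $I|_S$ is a fixed-endpoint index form as in §1.1, with potential $g(Y_i',Y_j')+g(RY_i,Y_j)$. Let $m_D$ be the integer (2) of this reduced system.

**Proposition 6.** $n_-(K)=m-m_D+\nu-\dim(K\cap S)$.

*Proof.* Let $S=S_1\oplus S_2$ be the splitting into the nonpositive and positive spectral subspaces of $I|_S$. Since $S_2$ is uniformly positive, the $I$-orthogonal space of $S_1$ in $H$ is $S_2\oplus K$. Lemma 1 and Proposition 5 give
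$$
\operatorname{ind}(\pi|_{S_1})=m+\nu-n_-(K).
$$

Let $S^-\subset S$ consist of the sections of the span of the $k$ negative $Y_i$, and let $\pi^D:S\to S^-$ be the projection of the reduced system. Since $\ker(I|_S)=K\cap S$, the same two results applied to that system give
$$
\operatorname{ind}(\pi^D|_{S_1})=m_D+\dim(K\cap S).
$$
The operator $(1-\pi^D)|_{S_1}$ is compact, and $\pi:S^-\to H_-$ is an isomorphism. So the two indices agree. ∎

## 6. Proofs of Theorem B and Corollary C

**Proof of Theorem B(a).** The computation is an instance of Goh's transformation from singular optimal control [Go].

If a section $Z$ of $N$ vanishes at $t$, then $Z'(t)\in N_t$. Under (G), the space $N_t$ is orthogonal both to $D_t$ and to the derivatives of sections of $N$. So $Q_t(Z)$ depends only on $Z(t)$.

Choose a frame $(Z_i)$ of $N$ and a frame $(W_j)$ of the chosen complement, which is negative definite. Write $v\in S$ as $z+w$, with $z=\sum f_iZ_i$ and $w=\sum h_jW_j$. Put
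$$
\zeta=\sum f_iZ_i',\qquad u=\sum h_j'W_j,\qquad c_{ij}=g(Z_i,Z_j')=-c_{ji}.
$$
Since $g(Z_i,w')=-g(Z_i',w)$,
$$
g(v',v')=2\sum c_{ij}f_i'f_j-2\sum f_i'g(Z_i',w)+g(\zeta+w',\zeta+w').
$$
Integrating the middle term by parts gives
$$
I(v,v)=2\int\sum c_{ij}f_i'f_j+\int F_t(f,h')+\mathcal E,
\qquad |\mathcal E|\le C\|h\|_2\big(\|f\|_2+\|h'\|_2\big), \tag{5}
$$
where
$$
F_t(f,h')=g(\zeta,\zeta)+g(Rz,z)+4g(\zeta,u)+g(u,u).
$$
Condition (G) says that all $c_{ij}$ vanish. In that case
$$
F_t=Q_t(z)+g(u+2\rho\zeta,\,u+2\rho\zeta). \tag{6}
$$

*Necessity.* Suppose that $c_{ij}\neq0$ on an interval, and let $\chi$ be a bump function supported there. Take $f_i=\chi\cos\lambda t$ and $f_j=\chi\sin\lambda t$, with all other components of $f$ and $h$ zero. Then
$$
I(v,v)=-2\lambda\int c_{ij}\chi^2+O(1),
$$
which is positive for suitable $\lambda$. Infinitely many disjoint supports give $n_+(S)=\infty$.

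Suppose next that (G) holds and that some $Q_{t_0}$ takes a positive value. By (6), there is a constant vector $(f_0,h_0)$ with $F_t(f_0,h_0)\ge c>0$ on an interval. Take $\chi$ supported there, put $\psi=\lambda^{-1}\chi\sin\lambda t$, and set $f=\psi'f_0$ and $h=\psi h_0$. Then
$$
I(v,v)\ge c\int\psi'^2-O(1/\lambda)>0
$$
for large $\lambda$. Disjoint supports again give $n_+(S)=\infty$.

*Sufficiency.* If (G) holds and every $Q_t$ is negative definite, then (6) and compactness give $F_t(f,h')\le-c(|f|^2+|h'|^2)$ for some $c>0$. Requiring finitely many Fourier sine coefficients of $h$ to vanish ensures $\|h\|_2\le\varepsilon\|h'\|_2$, for any prescribed $\varepsilon>0$. By (5), $I\le0$ on a subspace of finite codimension in $S$.

Finally, if $N=D$ and (G) holds, then $I(v,v)=\int Q_t(v)$. Together with necessity, this gives the last assertion. ∎

**Proof of Theorem B(b).** Integration by parts gives
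$$
-I(fY,fY)=\int pf'^2-qf^2,\qquad f\in H_0^1. \tag{7}
$$
We follow the classical argument for Kneser's oscillation criterion.

Work on one side of a zero $t_0$ of order $r$, and put $s=|t-t_0|$. For $f$ with compact support in $0<s<\varepsilon$, substitute $f=(s/p)^{1/2}\varphi$. Since $(\sqrt p)''/\sqrt p=r(r-2)/(4s^2)+O(1/s)$, formula (7) becomes
$$
\int_0^\varepsilon\Big(s\varphi'^2-\frac{\kappa(s)}s\varphi^2\Big)ds,
\qquad \kappa(s)=\frac{s^2q}{p}-\frac{(r-1)^2}4+O(s). \tag{8}
$$
By Taylor's formula, $s^2q/p$ either tends to $\pm\infty$ or equals a constant plus $O(s)$.

If the stated condition fails, then $\kappa\ge c>0$ near $t_0$ on at least one side. In the variable $\tau=\log s$, the form (8) is at most $\int(\varphi_\tau^2-c\varphi^2)\,d\tau$ on a half-line. This has infinite index, so $n_+(S)=\infty$.

If the condition holds, then $\kappa\le Cs$. The Cauchy–Schwarz inequality gives $\varphi(s)^2\le\log(\varepsilon/s)\int s\varphi'^2$, and hence $\int\varphi^2\le\varepsilon\int s\varphi'^2$. So (8) is nonnegative for small $\varepsilon$. By density, (7) is nonnegative on $H^1_0$ of this one-sided interval.

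Now require $f$ to vanish at the finitely many zeros of $p$ and at the points at distance $\varepsilon$ from them. This condition has finite codimension, and it splits (7) into finitely many pieces. The pieces adjacent to zeros are nonnegative. On the others $p$ has a positive lower bound, so they have finite index. ∎

**Proof of Corollary C.** (a) Take $D=\mathbb RY$, so that $\delta=0$. Since $Y$ is a Jacobi field,
$$
I(v,fY)=\int f'\big(g(v',Y)-g(v,Y')\big)\qquad(f\in H_0^1).
$$
Hence $K$ is the stated space. Also $I(fY,fY)=\int f'^2g(Y,Y)\le0$, so $n_+(S)=0$.

If $fY\in S$ is a Jacobi field, then $f''Y+2f'Y'=0$. So $f'$ solves a first order linear homogeneous equation. It vanishes somewhere by Rolle's theorem, so $f=0$. Thus $\nu=0$, and Theorem A gives $n_-(K)=m$.

(b) The case $k=0$ is covered by $D=0$. For $k\ge1$, choose a constant subspace $D\subset V$ as follows.

- If $\dot\gamma$ is spacelike, take a totally null $k$-dimensional subspace of $\dot\gamma^\perp$.
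- If $\dot\gamma$ is null, take a totally null $k$-dimensional subspace containing $\dot\gamma$.
- If $\dot\gamma$ is timelike, take the sum of $\mathbb R\dot\gamma$ and a totally null $(k-1)$-dimensional subspace of $\dot\gamma^\perp$.

These subspaces exist because $n>2k$. In each case $g\le0$ on $D$. Each $y\in D$ is either proportional to $\dot\gamma$ or spans a degenerate plane with it, so
$$
g(Ry,y)=-g(\mathcal R(\dot\gamma,y)y,\dot\gamma)\le0.
$$
Derivatives of sections of $D$ lie in $D$, so $I\le0$ on $S$. Apply Theorem A. ∎

## 7. Examples

**The defect is necessary.** Take a geodesic with fixed endpoints in Minkowski space, so that $m=\nu=0$. Let $D$ be a piecewise constant causal line with $j$ jumps. Then $E_t=0$ at the jumps and $E_t=D_t$ elsewhere. Also $n_+(S)=0$. Hence $n_-(K)=\delta=j$.

**Null distributions can do strictly better.** Consider de Sitter space of curvature $1$ and dimension $n\ge3$. Let $\gamma$ be spacelike, with unit tangent $e$, length $\lambda\in(j\pi,(j+1)\pi)$ and fixed endpoints. Then $Rv=-\lambda^2(v-g(v,e)e)$.

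Choose constant null vectors $Y,Y^*\perp e$ with $g(Y,Y^*)=1$, and let $D=\mathbb RY$. Then $I|_S=0$. Write $v=aY+bY^*+w$ with $w\perp Y,Y^*$. The condition $v\in K$ is $b''+\lambda^2b=0$, which forces $b=0$. On $K$ we therefore have $I(v,v)=I(w,w)$, and so
$$
n_+(S)=0,\qquad n_-(K)=(n-3)j=m.
$$

Now let $D$ be spanned by any smooth unit timelike field $T$. Then $g(T',T')\ge0$ and $g(RT,T)\ge\lambda^2$. Hence $I(fT,fT)\ge\int(\lambda^2f^2-f'^2)$, and
$$
n_+(S)\ge j,\qquad n_-(K)=m+n_+(S)\ge(n-2)j.
$$
So for $j\ge1$, no distribution allowed in [PT] realizes the Maslov index as $n_-(K)$, whereas a null distribution does. In particular, the two indices of a null distribution need not be limits of the indices of negative definite ones.

**The Maslov index is not an unsigned count.** The introduction of [JMP] states the conjecture that, in a stationary spacetime, conjugate instants do not accumulate and the Maslov index equals their number with multiplicity. Both assertions fail. For general Lorentzian metrics, arbitrary conjugate sets were constructed in [PT3].

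**Proposition 7.** *Let $C\subset(0,1)$ be compact and nonempty. There is a Lorentzian metric on $\mathbb R^3$, with a unit timelike Killing field, that has a spacelike geodesic on $[0,1]$ with Maslov index $0$ and with $C$ as its set of conjugate instants.*

*Proof.* For a smooth function $a$, consider the metric
$$
dx^2+dy^2-(d\tau-a(y)x\,dy)^2.
$$
The field $\partial_\tau$ is a unit timelike Killing field. The curve $(x,y,\tau)=(0,t,0)$ is a geodesic, with index form
$$
\int\xi'^2+\eta'^2-(\theta'-a\xi)^2
$$
in coordinate components $(\xi,\eta,\theta)$. The Jacobi equations are $\eta''=0$, $\theta'-a\xi=c$ and $\xi''=ca$, with $c$ constant.

Let $b'=a$ and $\bar b(t)=t^{-1}\int_0^tb$. A nonzero Jacobi field vanishing at $0$ and $t$ must have $c\neq0$, and we normalize $c=1$. The conditions $\xi(0)=\xi(t)=0$ give $\xi'=b-\bar b(t)$. With $\theta(0)=0$, we get $\theta(t)=t+\int_0^ta\xi=F(t)$, where
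$$
F(t)=t-\int_0^t\big(b(s)-\bar b(t)\big)^2ds.
$$
So $t>0$ is conjugate exactly when $F(t)=0$. Differentiation gives $F'=1-(t\bar b')^2$.

We now prescribe $F$. Choose $0<t_1<\min C$. Let $\chi\ge0$ be smooth, nonincreasing, equal to $1$ near $0$, and positive exactly on $[0,t_1)$. Let $\varphi\ge0$ be smooth with zero set $[0,t_1/2]\cup C$. For small $\varepsilon>0$, the function
$$
F=\chi\cdot(t-t^3/3)+\varepsilon\varphi
$$
is nonnegative on $[0,1]$, has zero set $\{0\}\cup C$, and satisfies $F'<1$ on $(0,1]$. The function $\sqrt{1-F'}/t$ is smooth, since it equals $1$ near $0$. Let $\bar b$ be a primitive of it, and let $a$ be a smooth extension of $(t\bar b)''$ to $\mathbb R$. This choice realizes $F$, so the conjugate set is $C$.

For $D=\mathbb R\partial_\tau$, the space $K$ is given by $\theta'-a\xi=-\int_0^1 a\xi$. On $K$ the index form is $\int(\xi'^2+\eta'^2)-(\int a\xi)^2$. It is nonnegative, because
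$$
\Big(\int a\xi\Big)^2=\Big(\int(b-\bar b(1))\xi'\Big)^2\le(1-F(1))\int\xi'^2.
$$
By Corollary C(a), the Maslov index is $0$. ∎
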